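\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\q}{\mathfrak q}
\newcommand{\xx}{\boldsymbol{x}}
\DeclareMathOperator{\Frac}{Frac}

\title[Bayart's Problem and Nonzero Constant Terms]
{On Bayart's Problem for Series with Nonzero Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $A[[t]]$ is a unique factorization domain. Paran
recently showed that an irreducible series in $A[[x,t]]$ is prime
if its constant term is associated to a prime power $p^m$, where
either $m\leq3$, or $m=4$ and $\Q\subseteq A$. We give a shorter
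proof, which applies to every nonzero constant term and in every
characteristic. We also give a short proof of Paran's reduction of
Bayart's problem to polynomial extensions.
\end{abstract}

\maketitle

\section{Introduction}

A power series ring over a unique factorization domain (UFD) need
not be a UFD \cite{Samuel}, although it is one when the coefficient
ring is also regular \cite{Buchsbaum,Samuel}. In 1973 Bayart
\cite{Bayart73} asked whether a failure is always visible in one
variable, that is, whether unique factorization in $A[[t]]$ implies
unique factorization in $A[[x,t]]$. The issue is to show that
irreducible elements of $A[[x,t]]$ are prime.

Tran, Nguyen, Nguyen, Vo and Nguyen \cite{Tran} did this for
Noetherian $A$. For arbitrary $A$, Paran
\cite[Theorem~1.1]{Paran} did it for series whose constant term is
associated to a power $p^m$ of a prime, provided that
$1\leq m\leq3$, or that $m=4$ and $\Q\subseteq A$. We give a simpler
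proof of Paran's theorem, in which these restrictions play no role.

\begin{theorem}\label{thm:main}
If $A$ is a domain and $A[[t]]$ is a UFD, then every irreducible
element of $A[[x,t]]$ with nonzero constant term is prime.
\end{theorem}

We do not treat series with constant term zero, so this is not a
complete answer to Bayart's question. Independently of
Theorem~\ref{thm:main}, we also shorten the proof of the other
result of \cite{Paran}.

\begin{theorem}[{Paran \cite[Theorem~1.2]{Paran}}]\label{thm:reduction}
For any domain $A$, unique factorization in $A[u,v][[t]]$ implies
unique factorization in $A[[x,t]]$. Hence Bayart's question has a
positive answer if unique factorization passes from $D[[t]]$ to
$D[x][[t]]$ for all domains $D$.
\end{theorem}

Paran factors an irreducible series $f$ over the completion of
$A_{(p)}$ and argues separately for the resulting partitions of $m$.
The partition $(2,1,1)$ requires Cohen's structure theorem, a
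parametrized branch of a discriminant, a Galois extension and a norm
in five variables. Our proof does not distinguish between
factorization types. Apart from one easy case, we show that after a
change of coordinates there are $b\in A$ and $\beta\in tA[t]$ such
that
\[
 f(\beta(t)+t^n,\,bt)\quad\text{is irreducible in $A[[t]]$ for all
 large $n$.}
\]
This holds over any UFD, and the theorem follows quickly from it.
The main idea is the use of $b$. Near a suitable curve, $f$ may
acquire new factors, but these have poles along $t=0$. The scaling
$t\mapsto bt$ turns a pole into a denominator $b$, which prevents
the factor from being defined over $A$.

Localizing the coefficients and testing along $x=t^n$ are ideas
taken from \cite{Paran}: our Lemmas~\ref{lem:coeff}
and~\ref{lem:test} are variants of Lemmas~2.1--2.3 there. The choice
of $x-t^n$ to avoid finitely many primes appears in
\cite{Tran,Paran}. Lemma~\ref{lem:bertini} is a local Bertini
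theorem of the kind studied by Flenner \cite{Flenner}, and
assertion~(a) in the proof of Lemma~\ref{lem:split} is a special
case of the finite irreducibility theorem of Jones and Paran
\cite[Theorem~6.4]{JP}, which extends one of Bayart
\cite{Bayart81}. We prove all these statements directly. Beyond
textbook commutative algebra, we use only the classical facts (F1)
and (F2) below.

After the preliminaries of Section~\ref{sec:prelim}, the two theorems
are proved in Sections~\ref{sec:main} and~\ref{sec:reduction}.

\section{Preliminaries}\label{sec:prelim}

Rings are commutative and unital, and $\xx$ stands for one or two
variables. The constant term of a series $a$ is denoted by $a_0$.
A divisor of $a$ is \emph{proper} if it is neither a unit nor an
associate of $a$. When $a_0\ne0$, this can be read off from the
constant terms.

Fix a UFD $A$ and pairwise nonassociate primes $p_1,\ldots,p_l$ of
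$A$, with $l\geq1$. Let $S$ be the set of elements divisible by none
of them. Then $V=S^{-1}A$ is a principal ideal domain with maximal
ideals $p_iV$. (Paran's theorem concerns $l=1$ and $V=A_{(p)}$.)
If $e$ is a product of powers of the $p_i$, unique factorization gives
\begin{equation}\label{eq:contract}
 eV\cap A=eA.
\end{equation}
Call a series over $V$ \emph{normalized} if its constant term is
such a product. A series with nonzero constant term has a normalized
associate, and two normalized associates differ by a unit with
constant term $1$. A series over $V$ \emph{descends} if it is
associated to a normalized series with coefficients in $A$.

The two facts that we quote are these.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The rings $V[[t]]$ and $V[[x,t]]$ are regular Noetherian UFDs
 \cite[Theorem~2.1]{Samuel}, \cite[Theorem~3.2]{Buchsbaum}. Their
 dimensions are $2$ and $3$.
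\item The integral closure of a complete Noetherian local domain
 $C$ in its fraction field is local, and is a finite $C$-module
 \cite[Theorem~4.3.4]{HS}.
\end{enumerate}
Fact (F2) applies to $V[[\xx]]/(\phi)$ whenever $\phi$ is prime and
$\phi_0\ne0$. Indeed, this domain is $(\xx)$-adically complete, and
its quotient $V/\phi_0V$ by $(\xx)$ is Artinian. It is thus a finite
product of complete local rings, necessarily with one factor.

We begin with two lemmas on coefficients.

\begin{lemma}\label{lem:coeff}
Let $a\in V[[\xx]]$ be normalized, with $a_0=e$.
\begin{enumerate}
\item If $\eta\in V[[\xx]]$, and both $a$ and $\eta a$ have
 coefficients in $A$, then so does $\eta$.
\item Let $M=0$ or $M=A$. There is $\eta\in V[[\xx]]$ with
 $\eta_0=1$ such that each nonconstant coefficient of $\eta a$ lies
 either in $M$ or outside $M+eV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\eta a$ at an index $\mu$ is $e\eta_\mu$ plus
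terms $\eta_\nu a_{\mu-\nu}$ with $\nu$ of smaller total degree.
Induction on the degree and \eqref{eq:contract} give (i). For (ii),
choose the $\eta_\mu$ in order of degree, each time putting this
coefficient in $M$ if that is possible.
\end{proof}

In particular, \emph{a normalized nonunit of $A[[\xx]]$ is
irreducible over $A$ if and only if none of its proper divisors over
$V$ descends}. A proper divisor that descends gives a proper
factorization over $A$, by (i). Conversely, the factors in a proper
factorization over $A$ can be normalized by units of $A$, and so
remain nonunits over $V$.

Order the monomials $x^it^j$ lexicographically by $(i,j)$. This is a
well-ordering compatible with multiplication. Call a normalized
series $a\in V[[x,t]]$ \emph{obstructed} if it has a coefficient
outside $A$, and the first such coefficient is outside $A+a_0V$.
By Lemma~\ref{lem:coeff}(ii), a series with nonzero constant term
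either descends or has an obstructed associate.

\begin{lemma}\label{lem:test}
Each of the following conclusions holds for all large $n$.
\begin{enumerate}
\item If $a\nmid c$ in $A[[x,t]]$ and $a_0\ne0$, then
 $a(t^n,t)\nmid c(t^n,t)$ in $A[[t]]$.
\item If $a\in V[[x,t]]$ has an obstructed associate, then
 $a(t^n,t)$ does not descend.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q_{ij}$ is the first coefficient outside $A$ of a
series $q\in\Frac(A)[[x,t]]$. Let $n>j$, $\ell=ni+j$ and
$w=q(t^n,t)$. Every monomial after $x^it^j$ is sent to a power of $t$
with exponent greater than $\ell$. Hence
\[
 w_0,\ldots,w_{\ell-1}\in A,\qquad w_\ell\in q_{ij}+A.
\]
Taking $q=c/a$ proves (i). For (ii), let $q$ be an obstructed
associate of $a$, with $q_0=e$. If $w$ descends, then
$\eta w\in A[[t]]$ for some $\eta\in V[[t]]$ with $\eta_0=1$.
The induction in Lemma~\ref{lem:coeff}(i) gives
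$\eta_0,\ldots,\eta_{\ell-1}\in A$, and then the coefficient of
$t^\ell$ gives $w_\ell+e\eta_\ell\in A$. Thus $q_{ij}\in A+eV$,
a contradiction.
\end{proof}

The next two lemmas involve only $V$. The first finds a curve along
which a given series stays square-free.

\begin{lemma}\label{lem:bertini}
Let $F\in V[[x,t]]$ be a square-free nonunit with $F_0\ne0$. Then
$F(\alpha,t)$ is square-free in $V[[t]]$ for some
$\alpha\in tV[[t]]$.
\end{lemma}

\begin{proof}
Put $P=V[[x,t]]$, and let $Z$ be the set of height-two primes $\q$
of $P$ with $F\in\q^2$. By (F2), applied to each prime factor of
$F$, the reduced ring $P/(F)$ has finite normalization. It therefore
becomes normal on inverting some $\delta\in P$ coprime to $F$. For
$\q\in Z$, the ring $P_\q/(F)$ has dimension one and is not regular,
so it is not normal. Thus $\q$ contains $(F,\delta)$ and is minimal
over it. Hence $Z$ is finite.

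Since $1-t^k$ is a unit for $k\geq1$, we have the following rule.
\begin{itemize}
\item[$(*)$] A prime ideal of $P$ or $V[[t]]$ that contains $u+t^nv$
 for two values of $n\geq1$ contains both $u$ and $tv$.
\end{itemize}
Call $\alpha\in tV[[t]]$ \emph{good} if $x-\alpha$ lies in no member
of $Z$. No member of $Z$ contains $(x,t)$, which is a height-two
prime not containing $F$. So $t^n$ is good for large $n$, by $(*)$.
Choose a good $\alpha$ for which $F(\alpha,t)$ has the greatest
number of nonassociate prime factors; this number is bounded by the
length of a prime factorization of $F_0$. Replacing $F$ by
$F(x+\alpha,t)$, we may assume that $\alpha=0$.

Write $F\equiv G(t)+xH(t)\pmod{x^2}$, and let $\rho$ be the product
of the distinct prime factors of $G$. Since $0$ is good, $(*)$ shows
that $t^n\rho$ is good for large $n$. Moreover,
\[
 F(t^n\rho,t)=\rho E_n,\qquad E_n\equiv G/\rho+t^nH\pmod\rho.
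\]
Suppose that a prime factor $\phi$ of $\rho$ divides $E_n$ for two
values of $n$. As $\phi\nmid t$, rule $(*)$ gives $\phi^2\mid G$ and
$\phi\mid H$. Then $(x,\phi)\in Z$, which is impossible because $0$
is good. Thus $E_n$ is coprime to $\rho$ for large $n$. By
maximality it is then a unit, and $F(t^n\rho,t)$ is square-free.
\end{proof}

Near this curve, Hensel's lemma gives factors that stay prime under
substitution.

\begin{lemma}\label{lem:split}
Let $f\in V[[x,t]]$ be a nonunit with $f_0\ne0$. There are
$\alpha\in tV[t]$ and $N\geq1$ such that, for every prime factor
$\Psi$ of $f(\alpha+t^Ny,t)$ in $V[[y,t]]$ and every
$\gamma\in tV[[t]]$, the series $\Psi(\gamma,t)$ is prime in $V[[t]]$.
\end{lemma}

\begin{proof}
Removing repeated factors, we may assume that $f$ is square-free.
Lemma~\ref{lem:bertini} gives $\alpha'\in tV[[t]]$ with
$f(\alpha',t)=\phi_1\cdots\phi_r$, a product of pairwise
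nonassociate primes. We claim that for large $k$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every series in $V[[t]]$ congruent to some $\phi_i$ modulo
 $t^k$ is irreducible;
\item $t^k=\sum_i c_i\prod_{j\ne i}\phi_j$ for some $c_i\in V[[t]]$.
\end{enumerate}
By (F2), the normalization $O$ of the one-dimensional local domain
$C=V[[t]]/(\phi_i)$ is a discrete valuation ring, finite over $C$.
So $t^dO\subseteq tC$ for some $d\geq1$. If
$\psi\chi\equiv\phi_i\pmod{t^{2d}}$, then one factor, say $\psi$,
has image in $t^dO$, hence in $tC$. Thus
$(\phi_i)_0=\psi_0\chi_0$ divides $\psi_0$, and $\chi$ is a unit.
This proves (a). The products in (b) have no common prime factor, so
any prime ideal containing them all has height two. Such an ideal is
maximal, and so contains $t$. This proves (b).

Fix such a $k$ and put $N=2k$. By (b), there is a polynomial $Q$
over $V[[t]]$ with
\[
 \prod_i(\phi_i+t^kc_iz)=f(\alpha',t)+t^N\bigl(z+z^2Q(z)\bigr).
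\]
Choose $\alpha\in tV[t]$ congruent to $\alpha'$ modulo $t^{N+1}$.
Then
\[
 f(\alpha+t^Ny,t)=f(\alpha',t)+t^NE,\qquad E\in(y,t)V[[y,t]].
\]
By Hensel's lemma, $z+z^2Q(z)=E$ has a solution
$z\in(y,t)V[[y,t]]$. Hence $f(\alpha+t^Ny,t)$ is the product of the
series $\Psi_i=\phi_i+t^kc_iz$. Each $\Psi_i(\gamma,t)$ is prime by
(a). Since substitution preserves constant terms, each $\Psi_i$ is
itself irreducible, so these are all the prime factors up to units.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the notation $A,p_i,S,V$. The main step is the following
analogue of Hilbert's irreducibility theorem.

\begin{lemma}\label{lem:hilbert}
Assume that no ideal $p_iA$ is maximal. Let $f\in A[[x,t]]$ be a
normalized nonunit, and suppose that $a(x,0)$ does not descend for
any proper divisor $a$ of $f$ in $V[[x,t]]$. Then there are $b\in S$
and $\beta\in tA[t]$ such that $f(\beta+t^n,bt)$ is irreducible in
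$A[[t]]$ for all large $n$.
\end{lemma}

\begin{proof}
Take $\alpha$ and $N$ from Lemma~\ref{lem:split}, and put
$\tilde f(y,t)=f(\alpha+t^Ny,t)$. In speaking of obstructed series in
$V[[y,t]]$, we let $y$ play the role of $x$.

\smallskip
\noindent\emph{Claim. For each proper divisor $a$ of $\tilde f$ in
$V[[y,t]]$ there is $s\in S$ such that $a(b^{-N}y,bt)$ has an
obstructed associate for all $b\in sS$.}
\smallskip

Grant the claim. Up to units there are finitely many $a$, so one
$b$ serves for all of them, and we may choose it so that
$\beta=\alpha(bt)$ lies in $tA[t]$. Consider the series
\[
 f(\beta+t^{N+n},bt)=\tilde f(b^{-N}t^n,bt)\in A[[t]].
\]
The substitution on the right is $y\mapsto b^{-N-n}t^n$ followed by
the automorphism $t\mapsto bt$ of $V[[t]]$. By
Lemma~\ref{lem:split}, it sends the prime factors of $\tilde f$ to
primes. So each proper divisor of this series over $V$ is associated
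to $a(b^{-N}t^n,bt)$ for a proper divisor $a$ of $\tilde f$. For
large $n$ none of these descends, by the claim and
Lemma~\ref{lem:test}(ii). The series is then irreducible over $A$,
as required.

We now prove the claim. By Lemma~\ref{lem:coeff}(ii) with $M=0$, we
may assume that $a$ is normalized, say $a_0=e$, and that its
nonconstant coefficients are zero or outside $eV$. Call the monomial
$y^it^j$ \emph{polar} if $j<Ni$, and write
\[
 a=a^+(t^Ny,t)+a^-(y,t),
\]
where $a^+\in V[[x,t]]$ and $a^-$ is the sum of the polar terms.
Given $b\in S$, Lemma~\ref{lem:coeff}(ii) with $M=A$ provides
$\eta\in V[[x,t]]$ with $\eta_0=1$ such that every coefficient of
$c=\eta\cdot a^+(x,bt)$ is in $A$ or outside $A+eV$. Multiplying
$a(b^{-N}y,bt)$ by $\eta(t^Ny,t)$ gives the associate
\begin{equation}\label{eq:associate}
 c(t^Ny,t)+\eta(t^Ny,t)\,a^-(b^{-N}y,bt).
\end{equation}
We show that it is obstructed for suitable $b$.

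Suppose first that $a^-=0$. The substitution $x=t^Ny$ only relabels
monomials, and it takes the quotient
$f(x+\alpha,t)/a^+\in\Frac(V)[[x,t]]$ to $\tilde f/a$. So this
quotient has coefficients in $V$, and $a^+(x-\alpha,t)$ divides $f$
over $V$. It is a proper divisor, since it has the same constant term
as $a$. By hypothesis, $a^+(x,0)$ does not descend. Its normalized
associate $c(x,0)$ therefore has a coefficient outside $A$, and
\eqref{eq:associate} is obstructed for every $b\in S$.

Suppose now that $a^-\ne0$, and let $\lambda y^it^j$ be its first
term. As $\lambda\notin eV$, the ideal $\lambda V+eV$ contains $e/p$
for some $p\in\{p_1,\ldots,p_l\}$ dividing $e$. If
$\lambda V\subseteq A+eV$, then $(e/p)V\subseteq A+eV$, and
\eqref{eq:contract} for $e/p$ gives $V=A+pV$. But then $A/pA=V/pV$
is a field, contrary to our assumption. Thus
$\lambda V\not\subseteq A+eV$. Since $A+eV$ is an $A$-module, there
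is $s\in S$ with $\lambda/s\notin A+eV$. As $j-Ni<0$, it follows that
\[
 \lambda b^{j-Ni}\notin A+eV\qquad\text{for all }b\in sS.
\]
The second summand of \eqref{eq:associate} begins with
$\lambda b^{j-Ni}y^it^j$, and the first summand has no polar terms.
So the coefficient of $y^it^j$ in \eqref{eq:associate} is outside
$A+eV$, while every earlier coefficient is zero or a coefficient of
$c$. Hence \eqref{eq:associate} is obstructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, $A$ is a UFD. Indeed, divisibility between constants is the
same in $A$ as in $A[[t]]$, and irreducibles of $A$ stay irreducible
in $A[[t]]$. So $A$ inherits the ascending chain condition on
principal ideals, and its irreducibles are prime.

Let $f\in A[[x,t]]$ be irreducible with $f_0\ne0$. Form $S$ and $V$
from the prime factors $p_1,\ldots,p_l$ of $f_0$, and normalize $f$
by a unit of $A$. No proper divisor of $f$ over $V$ descends.

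Suppose that some $p=p_i$ generates a maximal ideal of $A$. Write
$f_0=p^me$ with $p\nmid e$. Since $p^mA+eA=A$, we can solve $f=ac$
over $A$, degree by degree, with $a_0=p^m$ and $c_0=e$. Hence $e$ is
a unit and $V=A_{(p)}$. Now $V=A+p^kV$ for all $k$, so every divisor
of $f$ over $V$ descends, by Lemma~\ref{lem:coeff}(ii). Thus $f$ has
no proper divisor over $V$. It is prime over $V$ by (F1), and prime
over $A$ by Lemma~\ref{lem:coeff}(i).

Suppose now that no $p_iA$ is maximal. Up to units, $f$ has finitely
many proper divisors $a$ over $V$. By Lemma~\ref{lem:test}(ii), with
the variables interchanged, there is $k\geq1$ such that none of the
series $a(x,x^k)$ descends. After applying the automorphism
$t\mapsto t+x^k$ of $A[[x,t]]$, we may therefore assume that $f$
satisfies the hypothesis of Lemma~\ref{lem:hilbert}. With $b,\beta$
as in that lemma, define
\[
 \theta q=q(x+\beta(t),bt).
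\]
Then $\theta$ is an automorphism of $V[[x,t]]$ that maps $A[[x,t]]$
into itself.

Let $f\mid gh$ in $A[[x,t]]$. For large $n$, the series
$(\theta f)(t^n,t)$ is irreducible in the UFD $A[[t]]$, hence prime.
So it divides, say, $(\theta g)(t^n,t)$ for infinitely many $n$.
Lemma~\ref{lem:test}(i) gives $\theta f\mid\theta g$. Hence $f\mid g$
over $V$, and therefore over $A$ by Lemma~\ref{lem:coeff}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

We use the weights of \cite[\S4]{Paran}, but work with least common
multiples in place of prime factors.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Assume that $B=A[u,v][[t]]$ is a UFD. Give $u^iv^jt^n$ the weight
$i+j-n$. Let $\Gamma_w$ consist of the series all of whose terms have
weight $w$, and let $c^{[w]}$ be the part of $c\in B$ of weight $w$.
Then $\Gamma_0=A[[ut,vt]]\cong A[[x,t]]$, and
$\Gamma_{-w}=t^w\Gamma_0$ for $w\geq0$. For $h\in\Gamma_d$ we have
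$(hc)^{[d+w]}=hc^{[w]}$. Thus, if $h\ne0$ and $hc\in\Gamma_{d+w}$,
then $c\in\Gamma_w$. In particular, divisibility in $\Gamma_0$ agrees
with divisibility in $B$, so $\Gamma_0$ has the ascending chain
condition on principal ideals. To see that it is a UFD, it suffices
to show that $f\Gamma_0\cap g\Gamma_0$ is principal for all nonzero
$f,g\in\Gamma_0$.

Write $fB\cap gB=LB$. Each $L^{[w]}$ is divisible by $f$ and $g$,
hence by $L$. Choose $w$ so that $L^{[w]}$ has the same $t$-order as
$L$, and write $L^{[w]}=L\varepsilon$. Let $\mu\in A[u,v]$ be the
lowest nonzero $t$-coefficient of $L$. Then $\mu\varepsilon_0$ is a
nonzero homogeneous component of $\mu$. A divisor of a nonzero
homogeneous polynomial is homogeneous, so this component is $\mu$
itself and $\varepsilon_0=1$. We may thus assume that
$L\in\Gamma_w$. The elements $L/f$ and $L/g$ of $\Gamma_w$ are not
both divisible by $t$, so $w\geq0$. Therefore
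\[
 f\Gamma_0\cap g\Gamma_0=LB\cap\Gamma_0=L\Gamma_{-w}=Lt^w\Gamma_0.
\]
This proves the first assertion. The second follows by taking $D=A$
and then $D=A[u]$.
\end{proof}

\subsection*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI model.

\end{document}
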